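\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\norm}[1]{\|#1\|}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the improved Strichartz estimates for a class of
dispersive equations in the radial case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sharp radial $L^q_{t,x}$ estimates of Guo and
Wang for the group $e^{it\phi(\sqrt{-\Delta})}$, including the endpoint
$q=\frac{4n+2}{2n-1}$. The logarithmic divergence at the endpoint is removed
by an $L^2$ bound on the level sets of the solution. Besides the asymptotics
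of the Bessel function, the tools are Plancherel's theorem, van der Corput's
lemma and the Cauchy--Schwarz inequality. No dyadic decomposition of space,
interpolation theorem or fractional integration inequality is needed. A
separate section recovers their mixed-norm estimates.
\end{abstract}

\section{Introduction}

This paper concerns radial solutions of the dispersive equations
\begin{equation}\label{eq:main}
i\partial_tu+\phi(\sqrt{-\Delta})u=0,\qquad u(0,x)=u_0(x),\qquad
(t,x)\in\R\times\R^n,
\end{equation}
where $n\geq2$ and $\phi:(0,\infty)\to\R$ is smooth. The choices
$\phi(s)=s^2$, $s$ and $\sqrt{1+s^2}$ correspond to the Schr\"odinger, wave
and Klein--Gordon equations. We write the solution as
$S_\phi(t)u_0=e^{it\phi(\sqrt{-\Delta})}u_0$.

Space-time estimates for \eqref{eq:main} go back to Strichartz \cite{Str}.
For general data they follow from time decay, and their range is limited by
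the Knapp example; see \cite{KT}. That example is not radial. Shao
\cite{Shao} found that radial, frequency localized Schr\"odinger waves with
$L^2$ data belong to $L^q_{t,x}$ for every $q$ larger than
\[
q_0=\frac{4n+2}{2n-1},
\]
and he treated the wave equation in \cite{Shao2}. Guo and Wang \cite{GW}
reached the endpoint $q=q_0$, and extended the estimates to the dispersion
relations introduced in \cite{GPW}. Our purpose is to give a simpler proof
of their theorem.

The possible hypotheses on $\phi$ are as follows. Here $m_1,m_2>0$,
$\alpha_1,\alpha_2\in\R$, and $l$ runs over the integers $l\geq2$.

\smallskip
(H1) For $s\geq1$: $|\phi'(s)|\sim s^{m_1-1}$ and
$|\phi^{(l)}(s)|\lesssim s^{m_1-l}$.

(H2) For $0<s<1$: $|\phi'(s)|\sim s^{m_2-1}$ and
$|\phi^{(l)}(s)|\lesssim s^{m_2-l}$.

(H3) For $s\geq1$: $|\phi''(s)|\sim s^{\alpha_1-2}$.

(H4) For $0<s<1$: $|\phi''(s)|\sim s^{\alpha_2-2}$.

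\smallskip\noindent
Let $(m(k),\alpha(k))$ be $(m_1,\alpha_1)$ if $k\geq0$ and $(m_2,\alpha_2)$
if $k<0$, and let $P_k$ be the Littlewood--Paley projection to
$|\xi|\sim2^k$.

\begin{theorem}[Guo--Wang {\cite[Theorem 1.2]{GW}}]\label{thm:main}
Let $n\geq2$, $k\in\Z$, and let $u_0\in L^2(\R^n)$ be radial. Under
{\rm(H1)} and {\rm(H2)}, for $\frac{2n}{n-1}<q\leq\infty$,
\begin{equation}\label{eq:thm1}
\norm{S_\phi(t)P_ku_0}_{L^q_{t,x}(\R^{n+1})}\lesssim
2^{(\frac n2-\frac{n+m(k)}q)k}\norm{u_0}_2.
\end{equation}
Under {\rm(H1)--(H4)}, for $q_0\leq q\leq6$,
\begin{equation}\label{eq:thm2}
\norm{S_\phi(t)P_ku_0}_{L^q_{t,x}(\R^{n+1})}\lesssim
2^{(\frac n2-\frac{n+m(k)}q)k+(\frac14-\frac1{2q})(m(k)-\alpha(k))k}
\norm{u_0}_2.
\end{equation}
Both lower limits for $q$ are sharp: \eqref{eq:thm1} is false for
$\phi(s)=s$ when $q\leq\frac{2n}{n-1}$, and \eqref{eq:thm2} is false when
$q<q_0$.
\end{theorem}

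The proof in \cite{GW} cuts space into dyadic shells, treats small and large
shells separately, and splits the solution into a main term and an error
term. The pieces are estimated by the Hausdorff--Young inequality, the
one-dimensional $L^6$ Strichartz estimate and interpolation. At $q=q_0$ the
sum over the shells diverges, and a second argument is given, based on
$TT^*$, Riesz--Thorin interpolation and the doubly weighted
Hardy--Littlewood--Sobolev inequality of Stein and Weiss \cite{SW}.

Later work has aimed at more general estimates. Cho and Lee \cite{CL} and Ke
\cite{Ke} completed the range of mixed norms up to one point; the argument
of \cite{CL} uses dyadic shells, localization in time, interpolation and the
Hardy--Littlewood--Sobolev inequality. Guo \cite{Guo} treated spherical
averages, with an almost orthogonality argument in the borderline cases. Ji,
Xu and Zhang \cite{JXZ} recently extended the Schr\"odinger endpoint to
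systems of functions, by Schatten estimates and multilinear weighted
fractional integrals.

Our argument stays in $L^2$. We ask how much of the mass crossing the sphere
$|x|=r$ does so while $r^{(n-1)/2}|u|$ exceeds a given multiple of
$r^{-1/4}$. This happens only on a set of times of measure $O(r^{1/2})$.
Consequently these portions of the solution are almost orthogonal for very
different radii, and their masses are integrable against $dr/r$. This is
Proposition \ref{prop:level}. Integrating it over the height gives the
endpoint, and the rest of \eqref{eq:thm2} follows because the solution is
bounded.

\begin{remark}
From \cite{GW} we keep the use of $r$ as the evolution variable, with
Plancherel's theorem in $t$ and van der Corput's lemma for the kernel, and
also the radial Knapp example. Writing the Bessel function without an error
term, as in \eqref{eq:symbol}, is a standard device; cf.\ \cite{GPW}.
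Testing a function against its own large values is the idea of the
Hal\'asz--Montgomery method \cite{Mon}, and was used for Strichartz
estimates by Bourgain \cite{Bou}. Level sets are also combined with energy
and dispersive bounds in \cite{KT} and in Hadama's recent proof \cite{Had}
of the Keel--Tao theorem. What appears to be new is Proposition
\ref{prop:level}, with its $r$-dependent height, and the resulting proof of
\eqref{eq:thm2}.
\end{remark}

For completeness we also recover the mixed-norm result of \cite{GW}. It
concerns $\phi(s)=s^a$, $a>0$, and the estimate
\begin{equation}\label{eq:mixed}
\norm{S_\phi(t)P_ku_0}_{L^q_tL^p_x}\lesssim
2^{(\frac n2-\frac aq-\frac np)k}\norm{u_0}_2
\quad\text{for all radial }u_0\in L^2(\R^n).
\end{equation}

\begin{theorem}[Guo--Wang {\cite[Theorem 1.5]{GW}}]\label{thm:mixed}
{\rm(a)} Let $a=1$ and $n\geq3$. Then \eqref{eq:mixed} holds exactly when
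$(q,p)=(\infty,2)$, or $q\geq2$ and $\frac1q<(n-1)(\frac12-\frac1p)$.

{\rm(b)} Let $a\neq1$ and $n\geq2$. The conditions $q\geq2$ and
$\frac1q\leq(n-\frac12)(\frac12-\frac1p)$ are necessary for
\eqref{eq:mixed}. They are sufficient if the second inequality is strict or
if $q\geq q_0$.
\end{theorem}

Part (a) predates \cite{GW}; see the references given there.

We write $A\lesssim B$ for $A\leq CB$, and $A\sim B$ for
$A\lesssim B\lesssim A$. Constants may depend on $n$, $\phi$ and the
exponents, but not on $k$ or $u_0$. The Fourier transform is
$\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Fix a smooth even function
$\Phi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
$\psi(s)=\Phi(s)-\Phi(2s)$ and
$\widehat{P_kf}(\xi)=\psi(2^{-k}|\xi|)\hat f(\xi)$. Then $\psi(1)=1$, and on
the positive axis $\psi$ is supported in $I=[\frac12,2]$. We identify a
radial function with its profile.

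Section 2 contains the whole proof of Theorem \ref{thm:main}. Theorem
\ref{thm:mixed} is derived in Section 3.

\section{Proof of Theorem \ref{thm:main}}

We quote two classical facts. The first concerns the real-valued function
\[
\J(r)=\int_{\mathbb S^{n-1}}e^{iry_1}\,d\sigma(y)
=(2\pi)^{\frac n2}r^{-\frac{n-2}2}J_{\frac{n-2}2}(r).
\]

\begin{lemma}[Bessel asymptotics; {\cite[\S1.2]{Sogge}, \cite[\S7.2]{Wat}}]
There is a smooth function $b$ on $[0,\infty)$ such that
\begin{equation}\label{eq:symbol}
\J(r)=e^{ir}b(r)+e^{-ir}\overline{b(r)},\qquad
|b^{(l)}(r)|\lesssim(1+r)^{-\frac{n-1}2-l}\quad(l=0,1,2).
\end{equation}
Moreover, with $\beta=\frac{(n-1)\pi}4$ and a constant $c_n>0$,
\begin{equation}\label{eq:cos}
r^{\frac{n-1}2}\J(r)=c_n\cos(r-\beta)+O(r^{-1})\qquad(r\geq1).
\end{equation}
\end{lemma}

\begin{lemma}[Van der Corput; {\cite[Ch.~VIII, \S1.2]{Stein}}]\label{lem:vdc}
Let $P$ be smooth and real on a compact interval $Q$, with
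$|P''|\geq\Lambda>0$, and let $A\in C^1(Q)$. Then, with an absolute constant
$C$,
\[
\Big|\int_Qe^{iP(\tau)}A(\tau)\,d\tau\Big|\leq
C\Lambda^{-1/2}\big(\norm A_{L^\infty(Q)}+\norm{A'}_{L^1(Q)}\big).
\]
\end{lemma}

There are three steps.

\medskip
\noindent{\bf Step 1.} The estimate \eqref{eq:thm1}.

Set
\[
\omega(s)=2^{-km(k)}\phi(2^ks).
\]
By (H1) and (H2), $|\omega'|\sim1$ and $|\omega''|\lesssim1$ on $I$,
uniformly in $k$. The change of variables $(t,x)\mapsto(2^{km(k)}t,2^kx)$
turns $S_\phi(t)P_k$ into $S_\omega(t)P_0$, and accounts for the factor
$2^{(\frac n2-\frac{n+m(k)}q)k}$ in \eqref{eq:thm1} and \eqref{eq:thm2}. So
we consider $u=S_\omega(t)P_0u_0$.

Let $h(s)=s^{n-1}\hat u_0(s)$ on $I$. Since
$\norm h_{L^2(I)}\lesssim\norm{u_0}_2$, it is enough to bound $u$ when
$\norm h_{L^2(I)}=1$. In polar coordinates, with $r=|x|$,
\begin{equation}\label{eq:polar}
u(t,x)=(2\pi)^{-n}(1+r)^{-\frac{n-1}2}T_rh(t),\qquad
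T_rh(t)=\int_Ie^{it\omega(s)}B_r(s)h(s)\,ds,
\end{equation}
where $B_r(s)=(1+r)^{\frac{n-1}2}\J(rs)\psi(s)$. By \eqref{eq:symbol},
\begin{equation}\label{eq:B}
B_r(s)=e^{irs}A_r(s)+e^{-irs}\overline{A_r(s)},\qquad
\sup_{r\geq0}\norm{A_r}_{C^2(I)}\lesssim1,
\end{equation}
with $A_r(s)=(1+r)^{\frac{n-1}2}b(rs)\psi(s)$. In particular $B_r$ is
bounded. Hence, uniformly in $r$,
\begin{equation}\label{eq:basic}
\norm{T_r}_{L^2(I)\to L^\infty(\R)}\lesssim1,\qquad
\norm{T_r}_{L^2(I)\to L^2(\R)}\lesssim1.
\end{equation}
The first bound is the Cauchy--Schwarz inequality. The second is
Plancherel's theorem after the substitution $\tau=\omega(s)$.

Thus $\norm u_{L^\infty_{t,x}}\lesssim1$, and $\norm{T_rh}_q\lesssim1$ for
all $q\geq2$. For finite $q$, \eqref{eq:polar} gives
\begin{equation}\label{eq:norm}
\norm u_{L^q_{t,x}}^q\lesssim
\int_0^\infty(1+r)^{-\frac{(n-1)(q-2)}2}\norm{T_rh}_q^q\,dr.
\end{equation}
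The weight is integrable when $q>\frac{2n}{n-1}$. This proves
\eqref{eq:thm1}.

\medskip
\noindent{\bf Step 2.} The estimate \eqref{eq:thm2}, including the endpoint.

Now (H3) and (H4) give $|\omega''|\sim\lambda$ on $I$, where
$\lambda=2^{k(\alpha(k)-m(k))}$. Since $|\omega''|\lesssim1$, we have
$\lambda\lesssim1$. In this notation \eqref{eq:thm2} amounts to
\begin{equation}\label{eq:goal}
\norm u_{L^q_{t,x}}^q\lesssim\lambda^{-\frac{q-2}4}.
\end{equation}
It will follow from a bound on the mass in a level set.

\begin{proposition}\label{prop:level}
Let $\norm h_{L^2(I)}=1$ and $0<\theta\leq\frac12$. Then for all $\mu>0$,
\[
M(\mu):=\iint_{\{(t,r):\ \lambda r|T_rh(t)|^4>\mu\}}
|T_rh(t)|^2\,dt\,\frac{dr}r\ \lesssim\ \mu^{-\theta}.
\]
\end{proposition}

We deduce \eqref{eq:goal} first and prove the proposition afterwards.

\begin{proof}[\bf Proof of \eqref{eq:goal}]
Let $\varepsilon=\frac1{2n-1}\leq\frac13$. Then $q_0=2+4\varepsilon$ and
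$\frac{(n-1)(q_0-2)}2=1-\varepsilon$. By \eqref{eq:norm} and Fubini's
theorem,
\[
\lambda^\varepsilon\norm u_{L^{q_0}_{t,x}}^{q_0}\lesssim
\int_0^\infty\!\!\int_\R\big(\lambda r|T_rh|^4\big)^\varepsilon
|T_rh|^2\,dt\,\frac{dr}r
=\varepsilon\int_0^\infty\mu^{\varepsilon-1}M(\mu)\,d\mu\lesssim1.
\]
In the last step we took $\theta=\frac\varepsilon2$ for $\mu\leq1$ and
$\theta=\frac12$ for $\mu>1$. For any finite $q\geq q_0$, the bounds
$|u|\lesssim1$ and $\lambda\lesssim1$ now give
\[
\norm u_{L^q_{t,x}}^q\lesssim\norm u_{L^{q_0}_{t,x}}^{q_0}
\lesssim\lambda^{-\frac{q_0-2}4}\lesssim\lambda^{-\frac{q-2}4}.\qedhere
\]
\end{proof}

The curvature of $\omega$ is used only in the following lemma. Note that
$T_r^*g(s)=B_r(s)\int e^{-it\omega(s)}g(t)\,dt$ for $g\in L^1\cap L^2$, so
that $T_rT_\rho^*$ is convolution in $t$ with
\begin{equation}\label{eq:K}
K(t,r,\rho)=\int_Ie^{it\omega(s)}B_r(s)B_\rho(s)\,ds.
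\end{equation}

\begin{lemma}\label{lem:kernel}
For $t\in\R$ and distinct $r,\rho\geq0$, we have
$|K(t,r,\rho)|\lesssim(\lambda|r-\rho|)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\eta$ be the inverse of $\omega|_I$. Then $|\eta'|\sim1$ and
$|\eta''|=|\omega''(\eta)|\,|\eta'|^3\sim\lambda\lesssim1$. Insert
\eqref{eq:B} in \eqref{eq:K} and substitute $s=\eta(\tau)$. We obtain four
integrals over an interval of length $\sim1$, with amplitudes bounded in
$C^1$ and phases $t\tau+(\pm r\pm\rho)\eta(\tau)$. The second derivative of
each phase has modulus $\gtrsim\lambda|r-\rho|$, so Lemma \ref{lem:vdc}
applies.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:level}]
Fix $N>1$. Let $g_r(t)=T_rh(t)$ if $\lambda r|T_rh(t)|^4>\mu$ and
$N^{-1}<r<N$, and let $g_r(t)=0$ otherwise. Put
\[
G(r)=\norm{g_r}_2,\qquad M_N=\int_0^\infty G(r)^2\,\frac{dr}r.
\]
By \eqref{eq:basic}, $G(r)\lesssim1$, so $M_N$ is finite. Since
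$|g_r|>(\mu/(\lambda r))^{1/4}$ wherever $g_r\neq0$,
\[
\norm{g_r}_1\leq(\lambda r/\mu)^{1/4}G(r)^2\lesssim(\lambda r/\mu)^{1/4}G(r).
\]
The inner product $\langle T_r^*g_r,T_\rho^*g_\rho\rangle$ is
$O(G(r)G(\rho))$ by \eqref{eq:basic}. By Lemma \ref{lem:kernel} it is also
$O\big((\lambda|r-\rho|)^{-1/2}\norm{g_r}_1\norm{g_\rho}_1\big)$. The powers
of $\lambda$ cancel, and we get
\[
|\langle T_r^*g_r,T_\rho^*g_\rho\rangle|
\lesssim\min(1,X^{1/2})\,G(r)G(\rho)\leq X^\theta G(r)G(\rho),
\qquad X=\frac{\sqrt{r\rho}}{\mu|r-\rho|}.
\]
On the other hand, $G(r)^2=\langle T_rh,g_r\rangle=\langle h,T_r^*g_r\rangle$
and $\norm h_{L^2(I)}=1$. Therefore, expanding the square and writing
$\rho=yr$,
\[
M_N^2\leq\Big\|\int_0^\infty T_r^*g_r\,\frac{dr}r\Big\|_{L^2(I)}^2
\lesssim\mu^{-\theta}\int_0^\infty\Big(\frac{\sqrt y}{|1-y|}\Big)^\theta
\Big(\int_0^\infty G(r)G(yr)\,\frac{dr}r\Big)\frac{dy}y.
\]
The inner integral is at most $M_N$ by the Cauchy--Schwarz inequality. The
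remaining integral in $y$ converges at $0$ and $\infty$ because $\theta>0$,
and at $1$ because $\theta<1$. Hence $M_N\lesssim\mu^{-\theta}$, and we let
$N\to\infty$.
\end{proof}

\noindent{\bf Step 3.} Sharpness.

One example serves for both claims. Take $k=0$, and put $v=\phi'(1)\neq0$ and
$L=\max_{[1,2]}|\phi''|$. Let $0<\delta<1$ be so small that $\psi\geq\frac12$
on $[1,1+\delta]$, and set
\[
\hat u_0(s)=s^{-\frac{n-1}2}\psi(s)^{-1}1_{[1,1+\delta]}(s),\qquad
u=S_\phi(t)P_0u_0.
\]
Then $\norm{u_0}_2\sim\delta^{1/2}$. For a small constant $c>0$, consider
the times satisfying
\begin{equation}\label{eq:times}
vt\geq\frac2{c\delta},\qquad L|t|\delta^2\leq c,
\end{equation}
and the radii $r=|x|$ with $|r-vt|\leq c/\delta$. For these, $r\sim|t|$ and
$r^{-1}\leq c\delta$. Also, Taylor's formula gives
$t\phi(s)=t\phi(1)+r(s-1)+O(c)$ on $[1,1+\delta]$. By \eqref{eq:cos},
\[
r^{\frac{n-1}2}|u(t,x)|\sim
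\Big|\int_1^{1+\delta}e^{irs}\cos(rs-\beta)\,ds+O(c\delta)\Big|
=\frac\delta2+O(c\delta).
\]
Fix $c$, independently of $\delta$, so that the right side is at least
$\delta/4$. The points $x$ under consideration fill a shell of volume
$\sim|t|^{n-1}/\delta$. Hence, for $0<p\leq\infty$ and $t$ as in
\eqref{eq:times},
\begin{equation}\label{eq:lower}
\norm{u(t)}_p\gtrsim
\big(\delta|t|^{1-n}\big)^{\frac12-\frac1p}\norm{u_0}_2.
\end{equation}

If $\phi(s)=s$, then $L=0$ and \eqref{eq:lower} holds for all large $t$.
Taking $p=q$, we see that $u\notin L^q_{t,x}$ when $(n-1)(\frac q2-1)\leq1$,
that is, when $q\leq\frac{2n}{n-1}$.

For any $\phi$ and all small $\delta$, \eqref{eq:times} holds on an interval
of length $\sim\delta^{-2}$ on which $|t|\sim\delta^{-2}$. Thus
\begin{equation}\label{eq:knapp}
\norm u_{L^q_tL^p_x}\gtrsim
\delta^{(2n-1)(\frac12-\frac1p)-\frac2q}\norm{u_0}_2.
\end{equation}
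If $p=q<q_0$ the exponent is negative, and letting $\delta\to0$ disproves
\eqref{eq:thm2}. Theorem \ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:mixed}}

As in \cite{GW}, the additional ingredient is a maximal estimate. Here it
can be read off from the kernel \eqref{eq:K}. By scaling we take $k=0$, so
that $\omega(s)=s^a$. Put $\kappa=1$ if $a=1$ and $\kappa=\frac12$ if
$a\neq1$, and let $\gamma=n-\kappa$. In both parts of the theorem
$\gamma>1$.

\medskip
\noindent{\bf Step 1.} Sufficiency.

The set of points $(\frac1q,\frac1p)$ at which \eqref{eq:mixed} holds
contains $(0,\frac12)$. It is convex by H\"older's inequality, and $p$ may
be increased by Bernstein's inequality. When $a\neq1$, Theorem
\ref{thm:main} shows that it contains $(\frac1{q_0},\frac1{q_0})$, which
lies on the line $\frac1q=\gamma(\frac12-\frac1p)$. This gives the cases of
equality in (b). For the remaining cases it suffices to treat $q=2$ and
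$\gamma(1-\frac2p)>1$.

Let $\norm h_{L^2(I)}=1$, $R\geq1$ and $0\leq r,\rho\leq R$. By
\eqref{eq:B}, $K(t,r,\rho)$ is a sum of four integrals with phases
$ts^a+(\pm r\pm\rho)s$ and amplitudes supported in $I$ and bounded in
$C^2(0,\infty)$. So $|K|\lesssim|t|^{\kappa-1}$, trivially if $a=1$ and by
Lemma \ref{lem:vdc} if $a\neq1$. For $|t|\geq CR$ with $C$ large, the phases
have derivative of size $|t|$, and two integrations by parts give
$|K|\lesssim t^{-2}$. Hence
\[
\int_\R\sup_{0\leq r,\rho\leq R}|K(t,r,\rho)|\,dt\lesssim R^\kappa.
\]
Given a measurable function $r(t)\in[0,R]$, let $Uh(t)=T_{r(t)}h(t)$. The
kernel of $UU^*$ is $K(t-t',r(t),r(t'))$, so Young's inequality gives
$\norm U_{L^2\to L^2}^2\lesssim R^\kappa$. Since $r(t)$ is arbitrary, this
is the first of the bounds
\[
\norm{T_rh}_{L^2_tL^\infty_r(\R\times[0,R])}^2\lesssim R^\kappa,\qquad
\norm{T_rh}_{L^2_tL^2_r(\R\times[0,R])}^2\lesssim R.
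\]
The second comes from \eqref{eq:basic}. By \eqref{eq:polar} and H\"older's
inequality,
\[
\norm u_{L^2_tL^p_x(\R\times\{R/2\leq1+|x|<R\})}^2
\lesssim R^{-(n-1)(1-\frac2p)}R^{\kappa(1-\frac2p)+\frac2p}
=R^{1-\gamma(1-\frac2p)}.
\]
The exponent is negative, so the norms can be summed over $R=2,4,8,\dots$.

\medskip
\noindent{\bf Step 2.} Necessity.

In (b), the condition $\frac1q\leq\gamma(\frac12-\frac1p)$ follows from
\eqref{eq:knapp}. In (a), \eqref{eq:lower} forces
$t^{-(n-1)(\frac12-\frac1p)}$ to belong to $L^q(1,\infty)$. This means that
$\frac1q<(n-1)(\frac12-\frac1p)$ or $(q,p)=(\infty,2)$.

The condition $q\geq2$ comes from the usual translation argument. Suppose
that \eqref{eq:mixed} holds with $q<\infty$. Fix a radial $u_0$ with
$u=S_\phi(t)P_0u_0\neq0$, and consider the data
$\sum_{j=1}^NS_\phi(j\tau)u_0$. As $\tau\to\infty$, their $L^2$ norm tends
to $N^{1/2}\norm{u_0}_2$ by the Riemann--Lebesgue lemma, while the norm of
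$\sum_ju(t+j\tau)$ tends to $N^{1/q}\norm u_{L^q_tL^p_x}$. Since $N$ is
arbitrary, $q\geq2$. \qed

\end{document}
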